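\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

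\title{\textbf{The viscous layer of a vortex patch:\\ a short proof of the complete expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Navier-Stokes equations in the plane or in space, with an initial
vorticity which is smooth on both sides of a closed hypersurface and jumps across it.
Sueur showed that, for small viscosity $\nu$, the vorticity has a complete expansion in
powers of $\sqrt{\nu t}$, with a transition layer carried by the Euler flow. We give a
short proof of this theorem, valid as long as the Euler velocity is Lipschitz. We mollify
the Euler solution, correct it order by order with two explicit integral formulas, and
conclude by an $L^2$ estimate and interpolation.
\end{abstract}

\section{Introduction and overview of the results}

An incompressible fluid of viscosity $\nu\geq0$ filling $\R^d$, $d\in\{2,3\}$, obeys
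\begin{equation}\label{NS}
\partial_t v^\nu+v^\nu\cdot\nabla v^\nu+\nabla p^\nu=\nu\Delta v^\nu,
\qquad \dive v^\nu=0 .
\end{equation}
This is the Euler system if $\nu=0$ and the Navier-Stokes system if $\nu>0$. The
vorticity is $\omega^\nu:=\curl v^\nu$, seen as a vertical vector when $d=2$. The initial
data do not depend on $\nu$ and are of the following kind.

\begin{defi}[Smooth vortex patches]\label{patch}
\leavevmode
\begin{enumerate}
\item \textbf{The interface.} A function $\phi_0\in C^\infty(\R^d)$ has a compact zero
set $\Gamma_0$, on which $\nabla\phi_0\neq0$. We set $\cO_{0,\pm}:=\{\pm\phi_0>0\}$.
\item \textbf{The vorticity.} The field $\omega_0$ is compactly supported, divergence
free, and smooth up to $\Gamma_0$ in each of the sets $\cO_{0,\pm}$.
\item \textbf{The velocity.} The field $v_0$ is given by the Biot-Savart law. When $d=2$
its energy may be infinite.
\end{enumerate}
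\end{defi}

Our aim is a simple proof of the main theorem of Sueur's paper \cite{Sueur}, which
describes $\omega^\nu$ to all orders as $\nu t\to0$. The description rests on the Euler
solution, so we start with $\nu=0$.

\subsection{The inviscid case}

Chemin \cite{Chemin} for $d=2$ (see also \cite{BC,Serfati}) and Gamblin and Saint Raymond
\cite{GSR} for $d=3$ proved that there are a time $T>0$, arbitrary if $d=2$, and a
solution of the Euler system with initial velocity $v_0$ such that
\begin{equation}\label{lip}
v^0\in L^\infty(0,T;W^{1,\infty}),\qquad
\nabla v^0,\ \partial_tv^0\in L^\infty(0,T;L^2).
\end{equation}
No other result on vortex patches will be used. From now on $T$ is \emph{any} finite time
for which \eqref{lip} holds. Let $D:=\partial_t+v^0\cdot\nabla$, let $\cX(t,y)$ be the
flow of $v^0$ and $F:=\nabla_y\cX$ its Jacobian matrix. Dots denote time derivatives at
fixed $y$. We put $\HH^k:=H^k(\cO_{0,+})\oplus H^k(\cO_{0,-})$, a subspace of $L^2(\R^d)$.

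\begin{theo}[Piecewise smoothness]\label{euler}
For every $k$ one has $\nabla v_0\in\HH^k$, and $F-I$ and $\dot\cX-v_0$ belong to
$C^\infty([0,T];\HH^k)$.
\end{theo}

Define $\phi^0$ by $\phi^0(t,\cX(t,y))=\phi_0(y)$. By Theorem \ref{euler},
$\Gamma:=\{\phi^0=0\}$ is a smooth hypersurface of $[0,T]\times\R^d$, tangent to $D$, and
$v^0$ and $\phi^0$ are smooth up to $\Gamma$ in each of the sets
$\cO_\pm:=\{\pm\phi^0>0\}$. We will see that $\nabla\phi^0$ has the same trace $n$ on
both sides. We write $a:=|n|^2$, and $\omega^0_\pm$ for the traces of $\omega^0$.

Theorem \ref{euler} is not new. It is contained in \cite[Theorem 1.1]{Sueur}, where
earlier contributions are surveyed and the three-dimensional case is treated by
paradifferential calculus. Coutand and Shkoller \cite{CS} obtained Sobolev versions. We
prove it in Section \ref{secEuler} so that no part of the work is left to a reference. As
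in \cite{Chemin}, tangential derivatives come first. We obtain them by relabelling the
particles, in the spirit of Ebin and Marsden \cite{EM}.

\subsection{The viscous case}

The convergence of $v^\nu$ to $v^0$ for vortex patches was studied by Constantin and Wu
\cite{CW}. The sharp $L^2$ rate is due to Abidi and Danchin \cite{AD}, and to Masmoudi
\cite{Masmoudi} in three dimensions. Sueur \cite{Sueur,Sueur2} went further and resolved
the layer of width $\sqrt{\nu t}$ which replaces the jump; see \cite{LSZ} for related
families of viscous solutions. For point vortices, expansions in $\sqrt{\nu t}$ were used
by Gallay \cite{Gallay}, whose convergence rate Nguyen \cite{Nguyen} has recently
recovered without them.

By a \emph{profile} we mean a continuous function $\Omega(t,x,X)$ on
$[0,T]\times\R^d\times\R$, smooth on $\overline{\cO_\pm}\times\R$, such that
$\partial_X\Omega$ has compact support in $x$ and decreases rapidly in $X$, with all its
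derivatives. On $\cO_\pm\times\R_\pm$ a profile is thus the sum of a regular part
$\Omega(t,x,\pm\infty)$ and of a rapidly decreasing layer part. As in \cite{Sueur}, $\cF$
denotes the set of the families $(f^\nu)_{0<\nu<\nu_0}$ of smooth functions on
$(0,T]\times\R^d$ such that
\[
\sup_{0<\nu<\nu_0}\ \sup_{0<t\leq T}\ \sqrt{\nu t}^{\,s+r}\,
\|f^\nu(t)\|_{C^{s,r}(\R^d)}<\infty\qquad\text{for all } s\in\N,\ r\in(0,1).
\]

\begin{theo}[Sueur]\label{main}
There are $\nu_0>0$ and profiles $(\Omega^j)_{j\geq0}$ such that, for $0<\nu<\nu_0$, the
Lipschitz solution of \eqref{NS} with initial velocity $v_0$ exists on $[0,T]$ and, for
every $k\in\N$,
\begin{equation}\label{expansion}
\omega^\nu(t,x)=\sum_{j=0}^k\sqrt{\nu t}^{\,j}\,
\Omega^j\Big(t,x,\frac{\phi^0(t,x)}{\sqrt{\nu t}}\Big)
+\sqrt{\nu t}^{\,k+1}\omega^\nu_R(t,x)
\qquad\text{with }(\omega^\nu_R)\in\cF .
\end{equation}
The regular part of $\Omega^0$ is $\omega^0$.
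\end{theo}

The companion expansion of the velocity is Theorem \ref{velocity}. To describe the first
profile we introduce the following operators on fields $W(t,x,X)$ defined on
$\Gamma\times\R$:
\begin{equation}\label{Lj}
L_j:=tD+\frac j2-\frac X2\partial_X-a\partial_X^2+tA,\qquad
AW:=W\cdot\nabla v^0-\frac2a\big((W\cdot\nabla v^0)\cdot n\big)n .
\end{equation}
Here $\nabla v^0$ is the trace from $\cO_+$. We call $W$ \emph{tangent} if $W\cdot n=0$
and \emph{normal} if $n\wedge W=0$.

\begin{prop}[The first profile]\label{first}
On $\Gamma$ one has $\Omega^0=\omega^0_\pm+n\wedge\partial_XV$ for $\pm X>0$, where $V$
is tangent, decreases rapidly in $X$, and solves
\begin{equation}\label{profilepb}
L_1V=0\ \text{ for }X\neq0,\qquad [V]=0,\qquad
[\partial_XV]=a^{-1}\,n\wedge(\omega^0_+-\omega^0_-),
\end{equation}
the brackets denoting jumps at $X=0$. Explicitly,
\begin{equation}\label{erf}
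\Omega^0=\omega^0_-+(\omega^0_+-\omega^0_-)\,G\Big(\frac X{\sqrt\sigma}\Big),\qquad
G(X):=\frac1{\sqrt{4\pi}}\int_{-\infty}^Xe^{-z^2/4}\,dz,
\end{equation}
where $\sigma(t,\cX(t,y)):=\int_0^1a(st,\cX(st,y))\,ds$.
\end{prop}

Problem \eqref{profilepb} is the profile problem of \cite{Sueur}.\footnote{The second
jump is printed there with the opposite sign. The sign in \eqref{profilepb} is the one
which makes $\Omega^0$ continuous at $X=0$.} Away from $\Gamma$ the profiles are not
unique, and Remark \ref{free} shows how to pass to the choice made there. The time average
$\sigma$ is familiar from the stretching model of Ranz \cite{Ranz}.

Three changes make the proof short.
\begin{enumerate}
\item We expand around the Euler velocity mollified at scale $\sqrt{\nu t}$, and we also
mollify every corrector. All approximate solutions are then smooth and exactly divergence
free, so the hierarchy of transmission conditions of \cite{Sueur} does not arise.
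\item One order is gained as soon as two limits of the error vanish, one off $\Gamma$ and
one inside the layer. Each limit is cancelled by an explicit integral, \eqref{outerformula}
or \eqref{innerformula}. No existence or regularity theory for the degenerate operators
$L_j$ is needed, and no analyticity in time.
\item The remainder equation is only used in $L^2$. Derivatives are recovered by
interpolation with the parabolic smoothing of the exact solution, without
Littlewood-Paley theory.
\end{enumerate}
The ansatz, the operator $A$, the alternation of regular and layer correctors and the
cancellation of the quadratic term at first order all come from \cite{Sueur}. Paying for
singular losses with a very accurate approximate solution is an idea of Gu\`es
\cite{Gues}. The use of two limits is matched asymptotics, organized as in Melrose's
parametrix constructions \cite{Melrose}. Formula \eqref{innerformula} adapts the Fourier
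representation of the rescaled heat flow used by Gallay and Wayne \cite{GW}. The auxiliary
results of \cite{Sueur} on finite regularity and on analyticity are neither used nor
reproved here.

\section{Compendium of classical tools}

\subsection{Elliptic estimates}

If $1<q<\infty$ and $\nabla w\in L^q(\R^d)$, the Calder\'on-Zygmund theorem gives
\begin{equation}\label{CZ}
\|\nabla w\|_{L^q}\leq C_q\big(\|\curl w\|_{L^q}+\|\dive w\|_{L^q}\big).
\end{equation}
Next let $M$ be a symmetric, uniformly positive matrix field with $M-I\in\HH^k$ for all
$k$. We will use the standard regularity theorem for transmission problems
(\cite[Theorem 4.20]{McLean} near $\Gamma_0$, interior regularity elsewhere):
\begin{equation}\label{transm}
\nabla\pi\in L^2,\quad f\in\HH^k,\quad \dive(M\nabla\pi-f)=0\ \text{ in }\R^d
\quad\Longrightarrow\quad \|\nabla\pi\|_{\HH^k}\leq C_k\|f\|_{\HH^k}.
\end{equation}
Let $\VV^k$ be the space of the fields of $\HH^k$ which are divergence free in $\R^d$. Let
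$\PP$ be the orthogonal projection of $L^2$ onto $\VV^0$; its kernel consists of the
gradients.

\begin{lem}\label{iso}
The projection $\PP$ is bounded on $\HH^k$, and $\PP M$ is an automorphism of $\VV^k$.
\end{lem}

\begin{proof}
The first claim is \eqref{transm} with $M=I$. By the Lax-Milgram theorem, $\PP M$ is an
automorphism of $\VV^0$. If $\PP M\zeta=f\in\VV^k$ with $\zeta\in\VV^0$, then
$\zeta=M^{-1}(f+\nabla\pi)$ is divergence free, and \eqref{transm}, applied to $M^{-1}$,
gives $\zeta\in\VV^k$.
\end{proof}

\subsection{Navier-Stokes equations at fixed viscosity}\label{local}

For $\nu>0$ the usual Picard iteration on Duhamel's formula (see for instance \cite{LR})
provides a unique maximal solution of \eqref{NS} with
\[
v^\nu-v_0\in C([0,T^\nu);H^1)\cap L^\infty_{\rm loc}([0,T^\nu);W^{1,\infty}).
\]
Moreover $v^\nu-v^\nu(\tau)\in C^\infty((0,T^\nu);H^k)$ and $\nabla v^\nu(\tau)\in H^k$ for
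all $k$ and $0<\tau<T^\nu$. If $T^\nu<\infty$, then $v^\nu-v_0$ is unbounded in
$H^1\cap W^{1,\infty}$. We set $\mathcal I(t):=\int_0^t\|\nabla v^\nu\|_{L^\infty}$.

\begin{lem}\label{smoothing}
For $m\geq0$ and $0<t<T^\nu$ one has
$\|\nabla^{m+1}v^\nu(t)\|_{L^2}\leq C_m(\nu t)^{-m/2}e^{C_m\mathcal I(t)}$, with $C_m$
independent of $\nu$.
\end{lem}

\begin{proof}
The classical energy inequality \cite[Chapter 3]{MB} reads, for $l\geq1$,
\[
\frac d{dt}\|\nabla^lv^\nu\|_{L^2}^2+2\nu\|\nabla^{l+1}v^\nu\|_{L^2}^2
\leq C_l\|\nabla v^\nu\|_{L^\infty}\|\nabla^lv^\nu\|_{L^2}^2 .
\]
For $t\geq\tau>0$ let
$E(t):=\sum_{l=0}^m\frac{\nu^l(t-\tau)^l}{l!}\|\nabla^{l+1}v^\nu(t)\|_{L^2}^2$. The
dissipation absorbs the derivatives of the weights, so $E'\leq C\,\mathcal I'E$. Integrate
from $\tau$ and let $\tau\to0$.
\end{proof}

\section{On the proof of Theorem \ref{euler}}\label{secEuler}

\subsection{The identities of Weber and Cauchy}

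By \eqref{lip}, $\cX(t,\cdot)$ is bi-Lipschitz and preserves volume,
$F-I$ and $\dot F$ lie in $L^\infty(0,T;L^2\cap L^\infty)$, and
$\ddot\cX=-(\nabla p^0)\circ\cX$ lies in $L^\infty(0,T;L^2)$. Since
$\partial_t(F^T\dot\cX)=\nabla(\frac12|\dot\cX|^2-p^0\circ\cX)$, we have Weber's identity:
\begin{equation}\label{weber}
F^T\dot\cX-v_0\ \text{ is a gradient.}
\end{equation}
Its exterior derivative and the relation $\partial_t\det F=0$ give
\begin{equation}\label{cauchy}
\cB(\dd\cX)\,\dd\dot\cX=(\varpi_0,0),
\end{equation}
where the $2$-form $\varpi_0:=\dd(v_0\cdot\dd y)$ has the components of $\omega_0$ and
\[
\cB(\dd\cX)\,\dd W:=\Big(\sum_i\dd W^i\wedge\dd\cX^i,\
\sum_i\dd\cX^1\wedge\dots\wedge\dd W^i\wedge\dots\wedge\dd\cX^d\Big).
\]
These two forms are the pull-backs by $\cX$ of the curl and the divergence of
$W\circ\cX^{-1}$. Hence \eqref{CZ} yields, uniformly in $t$,
\begin{equation}\label{ell}
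\|\nabla W\|_{L^q}\leq C_q\|\cB(\dd\cX)\,\dd W\|_{L^q}\qquad\text{if }\nabla W\in L^q .
\end{equation}

\subsection{Tangential regularity}

Consider the smooth vector fields on $\R^d$ which are tangent to $\Gamma_0$ and constant
outside a compact set. We claim that, for every product $Z^\beta$ of $k\geq1$ of them,
\begin{equation}\label{tang}
\nabla Z^\beta\cX,\ \nabla Z^\beta\dot\cX\in L^\infty(0,T;L^q)
\qquad\text{for all }2\leq q<\infty .
\end{equation}
Assume this up to order $k\geq0$, and let $Y:=Z^\beta\cX$ be of order $k$. Lie derivatives
commute with $\dd$ and $\partial_t$. Applying them to \eqref{cauchy}, we write
$\cB(\dd\cX)\dd\dot Y$ as a tangential derivative of $(\varpi_0,0)$ plus wedge products of
components of the forms $\dd Z^\gamma\cX$ and $\dd Z^\gamma\dot\cX$. Each product has total
order $k$, and none contains $\dd\dot Y$.

Let $g_h$ be the flow of one more field $Z$, and apply $\delta_h:=(g_h^*-1)/h$ to this
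identity, for $0<h\leq1$. As $g_h$ preserves both sides of $\Gamma_0$, the term coming from
$\varpi_0$ is bounded in $L^q$. By the discrete Leibniz rule, every other term is a product
in which one factor carries $\delta_h$, some of the others being pulled back by $g_h$. If
that factor has order less than $k$, the product is bounded in $L^q$ by the induction
hypothesis and H\"older's inequality. Otherwise the remaining factors have order zero and
are bounded, and we get either $\cB(\dd\cX)\dd\delta_h\dot Y$ or a term
$O(|\nabla\delta_hY|)$. For fixed $h$, both $\nabla\delta_hY$ and $\nabla\delta_h\dot Y$
are in $L^\infty(0,T;L^q)$. So \eqref{ell} gives
\[
\|\nabla\delta_h\dot Y(t)\|_{L^q}\leq C\big(1+\|\nabla\delta_hY(t)\|_{L^q}\big)
\]
with $C$ independent of $h$. The right side is bounded at $t=0$, since $\cX(0,y)=y$. By
Gronwall's lemma both sides are bounded on $[0,T]$, and $h\to0$ proves \eqref{tang} at
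order $k+1$.

\subsection{Normal regularity}

Outside any neighbourhood of $\Gamma_0$, \eqref{tang} controls all derivatives. Near a
point of $\Gamma_0$, take coordinates $(y',z)$ in which $\Gamma_0=\{z=0\}$, work on one
side, and write $\partial'$ for the derivatives in $y'$. If $F$ is invertible, the map
$w\mapsto\cB(F)(w\,\dd z)$ is injective: a vector $w$ in its kernel is both parallel and
orthogonal to $F^{-T}\nabla z\neq0$. So \eqref{cauchy} can be solved for
$\partial_z\dot\cX$:
\begin{equation}\label{ode}
\partial_t(\partial_z\cX)=\Psi\big(y,\partial_z\cX,\partial'\cX,\partial'\dot\cX\big).
\end{equation}
Here $\Psi$ is smooth up to $z=0$. As $F$ stays in a compact set of invertible matrices and
$\dot F$ is bounded, we may cut $\Psi$ off so that all its derivatives are bounded.

Say that $f\in\mathcal C^m$ if $(\partial')^\beta\partial_z^lf$ is bounded, and continuous
in $y$, for all $\beta$ and all $l\leq m$. By \eqref{tang} with $q>d$ and the Sobolev
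embedding, $\cX,\dot\cX\in\mathcal C^0$. Suppose that $\cX,\dot\cX\in\mathcal C^m$. Then
\eqref{ode} is an ordinary differential equation for $\partial_z\cX$ with smooth initial
value and with parameters in $\mathcal C^m$. Differentiation with respect to parameters
gives $\partial_z\cX,\partial_z\dot\cX\in\mathcal C^m$, that is
$\cX,\dot\cX\in\mathcal C^{m+1}$. We conclude that $\dot F\in L^\infty(0,T;\HH^k)$ for all
$k$. In particular $F-I\in C([0,T];\HH^k)$, and $\nabla v_0\in\HH^k$ because
$\dot\cX-v_0\to0$ in $L^2$ as $t\to0$.

\subsection{Regularity in time}

A field $u$ is divergence free if and only if $F^{-1}(u\circ\cX)$ is. So
$\zeta:=F^{-1}\dot\cX-v_0$ lies in $\VV^0$, and \eqref{weber} says that
\[
\zeta=(\PP F^TF)^{-1}\,\PP(I-F^TF)v_0 .
\]
Suppose that $F-I\in C^m([0,T];\HH^k)$ for all $k$. By Lemma \ref{iso} the same holds for
$\zeta$, hence for $\dot\cX-v_0=F\zeta+(F-I)v_0$, hence for $\dot F=\nabla\dot\cX$. Thus
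$m$ can be replaced by $m+1$, and Theorem \ref{euler} follows. \qed

\section{Construction of the layer profiles}

In this section $\eps\in(0,1]$ is a variable independent of $t$. Later it will be set equal
to $\sqrt{\nu t}$, and $t\partial_t$ will then become
$t\partial_t+\frac12\eps\partial_\eps$. We therefore put
\[
\cT_v:=t\partial_t+\tfrac12\eps\partial_\eps+t\,v\cdot\nabla,\qquad
\cR(v):=\cT_vv-\eps^2\Delta v ,
\]
and look for divergence free fields $v(\eps,t,x)$ such that $\cR(v)$ is a gradient up to a
high power of $\eps$.

\subsection{A smooth level function}

Let $v_\pm$ be smooth extensions of $v^0|_{\cO_\pm}$, with bounded derivatives
\cite{Seeley}. Define the smooth function $\psi$ by
\[
\partial_t\psi+v_+\cdot\nabla\psi=0,\qquad\psi|_{t=0}=\phi_0 .
\]
The flow of $v_+$ agrees with $\cX$ on $\overline{\cO_{0,+}}$. So $\pm\psi>0$ in $\cO_\pm$,
and on $\Gamma$ the vector $n=\nabla\psi$ is nonzero and satisfies $Dn=-(\nabla v_+)^Tn$.
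Since $v^0$ is continuous, $v_--v_+=\psi b$ near $\Gamma$ for a smooth $b$. Taking the
gradient and the divergence, we find
\begin{equation}\label{jump}
\nabla v_--\nabla v_+=b\otimes n,\qquad b\cdot n=0\qquad\text{on }\Gamma .
\end{equation}
It follows that $D\psi=(v^0-v_+)\cdot\nabla\psi=O(\psi^2)$ near $\Gamma$, whence
$\psi-\phi^0=O(\psi^2)$. Thus $\nabla\phi^0=n$ on both sides of $\Gamma$, and
\begin{equation}\label{lambda}
\psi=\lambda\phi^0,\quad\text{where $\lambda>0$ is smooth on $\overline{\cO_\pm}$ and
$\lambda=1$ on $\Gamma$.}
\end{equation}

We say that $f(t,x)$ is \emph{piecewise smooth} if $f\circ\cX\in C^\infty([0,T];\HH^k)$ for
all $k$. By smooth extension and a cut-off, this amounts to
\begin{equation}\label{pw}
f=f_0+g\,\one_{\psi>0},\qquad f_0\in C^\infty([0,T];H^\infty),\quad
g\in C^\infty_c(\{\nabla\psi\neq0\}),
\end{equation}
where $H^\infty:=\bigcap_kH^k(\R^d)$. Fix an even function $\rho\in C_c^\infty(\R^d)$ of
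integral $1$ and let $v_*:=\rho*v_0$, a bounded field with $\nabla v_*\in H^\infty$. By
Theorem \ref{euler}, $\nabla v^0$, $\nabla p^0$ and $v^0-v_*$ are piecewise smooth. The
field $v_*$ only serves to allow infinite energy.

\subsection{An algebra of two-scale functions}

Let $\cA$ be the set of the scalar, vector or matrix functions
\[
f(\eps,t,x)=U\big(\eps,t,x,\psi(t,x)/\eps\big),
\]
where $U$ is smooth on $[0,1]\times[0,T]\times\R^d\times\R$, $\partial_XU$ has compact
support in $x$ and decreases rapidly in $X$ with all its derivatives, and
$U|_{X=-\infty}\in C^\infty([0,1]\times[0,T];H^\infty)$. This set is stable under products,
under $\eps\nabla$ and $\eps\partial_\eps$, and under multiplication by $v_*$. Its elements
satisfy
\begin{equation}\label{bounds}
\|\nabla^mf(\eps,t)\|_{L^2\cap L^\infty}\leq C_m\,\eps^{-m}\qquad(m\geq0).
\end{equation}
The \emph{outer limit} and the \emph{inner limit} of $f$ are
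\begin{align*}
\bar f(t,x)&:=\lim_{\eps\to0}f(\eps,t,x)=U(0,t,x,\pm\infty)&&\text{for }(t,x)\in\cO_\pm,\\
f^\sharp(t,x,X)&:=\lim_{\eps\to0}f(\eps,t,x+\eps Xn/a)=U(0,t,x,X)&&\text{for }(t,x)\in\Gamma .
\end{align*}
Both respect products. The outer limit is piecewise smooth, and $f^\sharp$ tends rapidly to
its traces as $X\to\pm\infty$. Moreover $\eps\nabla f$ has outer limit $0$ and inner limit
$\partial_Xf^\sharp\otimes n$.

\begin{lem}[Division]\label{division}
If $f\in\cA$ satisfies $\bar f=0$ and $f^\sharp=0$, then $f\in\eps\cA$.
\end{lem}

\begin{proof}
By Taylor's formula we may assume that $U$ does not depend on $\eps$. The limits
$U_\pm:=U|_{X=\pm\infty}$ vanish on $\overline{\cO_\pm}$. They agree for large $x$, so they
have compact support. Let $H$ be smooth, equal to $0$ for $X\leq0$ and to $1$ for $X\geq1$.
Subtracting $U_+H(X)+U_-H(-X)$ from $U$ changes neither $f$ nor $f^\sharp$. So we may assume
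that $U$ itself is compactly supported in $x$ and rapidly decreasing in $X$. As it vanishes
on $\Gamma\times\R$, it equals $\psi U_1$ with $U_1$ of the same type. Then
$f=\eps\,(XU_1)|_{X=\psi/\eps}$.
\end{proof}

The next two lemmas produce elements of $\cA$ with prescribed limits. The first uses the
mollifier
\[
Jf(\eps,t,x):=\int\rho(y)f(t,x-\eps y)\,dy,
\]
which preserves both gradients and divergence free fields.

\begin{lem}[Outer lifting]\label{mollify}
If $f$ is given by \eqref{pw}, then $Jf\in\cA$ and $\overline{Jf}=f$. The function $U$
representing $Jf$ can be chosen so that
\begin{equation}\label{theta}
U|_{\eps=0}=f_0+g\,\Theta,\qquad\Theta(t,x,X):=\int_{y\cdot\nabla\psi(t,x)<X}\rho(y)\,dy .
\end{equation}
In particular $(Jf)^\sharp=f|_\Gamma$ if $f$ is continuous.
\end{lem}

\begin{proof}
Write $\psi(t,x-\eps y)=\psi(t,x)-\eps\ell$, where
$\ell:=\int_0^1y\cdot\nabla\psi(t,x-s\eps y)\,ds$. Then $Jf$ is represented by
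\[
U:=Jf_0+\int_{\ell<X}\rho(y)\,g(t,x-\eps y)\,dy .
\]
Thus $\partial_XU$ is compactly supported in $(x,X)$, and its Fourier transform in $X$ is
$\int e^{-i\xi\ell}\rho(y)g(t,x-\eps y)\,dy$. On the support of the integrand,
$\nabla_y\ell=\nabla\psi(t,x-\eps y)\neq0$. Integrating by parts in $y$, we see that this
transform decreases rapidly in $\xi$, with all its derivatives in $(\eps,t,x)$. So
$\partial_XU$ is smooth. Setting $\eps=0$ gives the other claims.
\end{proof}

A \emph{layer field} is a smooth vector field on $\Gamma\times\R$ which decreases rapidly in
$X$ with all its derivatives.

\begin{lem}[Inner lifting]\label{lift}
Let $W$ be a layer field. If $W$ is normal, there is a gradient $w\in\cA$ with $\bar w=0$
and $w^\sharp=W$. If $W$ is tangent, there is a divergence free $w\in\cA$ with the same
two properties.
\end{lem}

\begin{proof}
Set $P:=a^{-1}\int_{-\infty}^XW\cdot n$ and
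$B_{il}:=a^{-1}\int_{-\infty}^X(W_in_l-W_ln_i)$. Extend these functions off $\Gamma$ with a
smooth retraction and a cut-off, and evaluate them at $X=\psi/\eps$. Take $w:=\eps\nabla P$
in the first case and $w_i:=\eps\sum_l\partial_lB_{il}$ in the second. The latter field is
divergence free because $B$ is antisymmetric.
\end{proof}

\subsection{The linearized operator and its two limits}

We call $v$ \emph{admissible} if $v=Jv^0+\eps u$, where $u\in\cA$ is divergence free and
$u^\sharp$ is tangent. By Lemma \ref{mollify}, $v-v_*$ then lies in $\cA$, and so does
$\nabla v=J\nabla v^0+\eps\nabla u$. The limits of $v$ are $\bar v=v^0$ and
$v^\sharp=v^0|_\Gamma$, and $\overline{\nabla v}=\nabla v^0$. By \eqref{theta} and
\eqref{jump}, $(\nabla v)^\sharp-\nabla v_+$ has the form $c(t,x,X)\otimes n$. Therefore
\begin{equation}\label{stretch}
W\cdot(\nabla v)^\sharp=W\cdot\nabla v_+\qquad\text{if $W$ is tangent.}
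\end{equation}

\begin{lem}\label{transport}
Let $v$ be admissible and $f\in\cA$, or $f=v$. Then $\cT_vf\in\cA$, with
$\overline{\cT_vf}=tD\bar f$ and $(\cT_vf)^\sharp=(tD-\frac X2\partial_X)f^\sharp$.
\end{lem}

\begin{proof}
Let $\kappa:=\partial_t\psi+v\cdot\nabla\psi=(v-v_+)\cdot\nabla\psi$. We claim that
$\kappa=O(\eps^2)$ at distance $O(\eps)$ from $\Gamma$. Near $\Gamma$ we have
$v^0=v_++b\min(\psi,0)$, and $Jv_+=v_++O(\eps^2)$ because $\rho$ is even. So
\begin{equation}\label{near}
v-v_+=J\big(b\min(\psi,0)\big)+\eps u+O(\eps^2).
\end{equation}
The claim follows, since $b\cdot n=0$ and $u^\sharp\cdot n=0$ on $\Gamma$. Now
\[
\cT_vf=\big(t\partial_t+tv\cdot\nabla_x+\tfrac12\eps\partial_\eps
-\tfrac X2\partial_X\big)U+t\eps^{-1}\kappa\,\partial_XU\qquad\text{at }X=\psi/\eps .
\]
The first term lies in $\cA$ and has the announced limits. The function
$\kappa\,\partial_XU$ lies in $\cA$. It is $O(\eps^2)$ at each point off $\Gamma$, by rapid
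decrease, and at distance $O(\eps)$ from $\Gamma$, by the claim. By Lemma \ref{division}
its quotient by $\eps$ lies in $\cA$, and both limits of the quotient vanish.
\end{proof}

For admissible $v$, $u\in\cA$ and $j\geq1$ we have the identity
\begin{equation}\label{increment}
\cR(v+\eps^ju)=\cR(v)+\eps^j\cL_ju+t\eps^{2j-1}\,u\cdot(\eps\nabla)u,
\end{equation}
where $\cL_ju:=\cT_vu+\frac j2u+t\,u\cdot\nabla v-\eps^2\Delta u$. By Lemma \ref{transport}
and \eqref{stretch}, $\cL_ju\in\cA$ and
\begin{align}
\overline{\cL_ju}&=tD\bar u+\tfrac j2\bar u+t\,\bar u\cdot\nabla v^0,\label{outerlimit}\\
(\cL_ju)^\sharp&=L_ju^\sharp+\text{a normal field},\qquad\text{if $u^\sharp$ is tangent.}
\label{innerlimit}
\end{align}

\subsection{Regular part and layer part}

\begin{lem}[Regular part]\label{outer}
Let $j\geq1$ and let $f$ be piecewise smooth. There is a piecewise smooth, divergence free
field $u$ such that the piecewise smooth field $tDu+\frac j2u+t\,u\cdot\nabla v^0+f$ is a
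gradient in $\R^d$. If $f=0$ one can take $u=0$.
\end{lem}

\begin{proof}
Write $u\circ\cX=F\zeta$. Then $u$ is divergence free if and only if $\zeta$ is, and
$(Du+u\cdot\nabla v^0)\circ\cX=F\dot\zeta+2\dot F\zeta$. A field $g\in L^2$ is a gradient if
and only if $\PP F^T(g\circ\cX)=0$. So we have to solve, in $\VV^k$,
\[
t\dot\zeta+\tfrac j2\zeta+t\Lambda\zeta=r,\qquad
\Lambda:=2(\PP F^TF)^{-1}\PP F^T\dot F,\quad r:=-(\PP F^TF)^{-1}\PP F^T(f\circ\cX).
\]
By Theorem \ref{euler} and Lemma \ref{iso}, $r(t)\in\VV^k$ and the bounded operator
$\Lambda(t)$ on $\VV^k$ are smooth in $t$. Let $S(t,\tau)$ be the propagator of
$\partial_t+\Lambda$. Duhamel's formula for $t^{j/2}\zeta$ gives the solution
\begin{equation}\label{outerformula}
\zeta(t)=\int_0^1s^{j/2-1}S(t,st)\,r(st)\,ds ,
\end{equation}
which lies in $C^\infty([0,T];\VV^k)$ for all $k$.
\end{proof}

\begin{lem}[Layer part]\label{inner}
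Let $j\geq1$. For every tangent layer field $f$ there is a tangent layer field $W$ such that
$L_jW=f$.
\end{lem}

\begin{proof}
Parametrize $\Gamma$ by $(t,y)\in[0,T]\times\Gamma_0$ through the flow. Then $D=\partial_t$,
and $y$ is a parameter, which we omit. Let $S(t,\tau)$ now be the propagator of the matrix
equation $\partial_t+A$. From $Dn=-(\nabla v_+)^Tn$ we get
\begin{equation}\label{tangency}
n\cdot(D+A)W=D(n\cdot W),
\end{equation}
so $S$ and $L_j$ preserve tangent fields. The Fourier transform in $X$ turns $L_j$ into
$t\partial_t+\frac\xi2\partial_\xi+\frac{j+1}2+a\xi^2+tA$. Fix $(t,\xi)$ and put
$\Phi(s):=s^{(j+1)/2}\,\widehat W(st,\sqrt s\,\xi)$. The equation $L_jW=f$ becomes
\begin{equation}\label{char}
\Phi'+\big(a(st)\xi^2+tA(st)\big)\Phi=s^{(j-1)/2}\widehat f(st,\sqrt s\,\xi),
\qquad0<s\leq1 .
\end{equation}
The solution with $\Phi(0)=0$ is given by
\begin{equation}\label{innerformula}
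\widehat W(t,\xi)=\int_0^1s^{(j-1)/2}\exp\Big(-\xi^2\int_s^1a(\tau t)\,d\tau\Big)\,
S(t,st)\,\widehat f(st,\sqrt s\,\xi)\,ds .
\end{equation}
The integrand and its derivatives in $(t,y,\xi)$ decrease rapidly in $\xi$, uniformly in
$s$. For $s\leq\frac12$ this comes from the Gaussian factor, as $\inf a>0$, and for
$s\geq\frac12$ it comes from $\widehat f$. So $W$ is a tangent layer field.
\end{proof}

\begin{prop}[Gain of one order]\label{step}
Let $v$ be admissible, $j\geq1$ and $f\in\cA$. There are a divergence free field $u\in\cA$
and a gradient $g\in\cA$ such that $\cL_ju+f+g\in\eps\cA$. If $\bar f=0$, one can take
$u^\sharp$ tangent.
\end{prop}

\begin{proof}
Apply Lemma \ref{outer} to $\bar f$, and mollify the field and the gradient that it
provides. By Lemma \ref{mollify} and \eqref{outerlimit}, we get a divergence free
$u'\in\cA$ and a gradient $g'\in\cA$ such that $f':=\cL_ju'+f+g'$ has outer limit $0$. Then
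$(f')^\sharp$ is a layer field.

By Lemma \ref{inner} there is a tangent layer field $W$ such that $L_jW+(f')^\sharp$ is
normal. Let $u''$ be the divergence free lifting of $W$ from Lemma \ref{lift}. By
\eqref{outerlimit} and \eqref{innerlimit}, $\cL_ju''+f'$ has outer limit $0$, and its inner
limit is a normal layer field. Lemma \ref{lift} gives a gradient $g''$ which cancels this
inner limit. With $u:=u'+u''$ and $g:=g'+g''$, both limits of $\cL_ju+f+g$ vanish, and
Lemma \ref{division} applies. If $\bar f=0$, then $u'=0$ and $u^\sharp=W$.
\end{proof}

\subsection{Expansions to all orders}

\begin{prop}\label{approx}
There are divergence free fields $u_1,u_2,\ldots\in\cA$ such that, for every $N\geq1$, the
field $v_N:=Jv^0+\sum_{j=1}^{N-1}\eps^ju_j$ is admissible and
\begin{equation}\label{residual}
\cR(v_N)+g_N=\eps^Nf_N,\qquad\text{with }f_N\in\cA\text{ and a gradient }g_N\in\cA .
\end{equation}
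\end{prop}

\begin{proof}
For $N=1$ take $g_1:=tJ\nabla p^0$. By Lemma \ref{transport}, $\cR(Jv^0)+g_1\in\cA$. At
each point off $\Gamma$ this function is $O(\eps^2)$, by the Euler equations and because
$\rho$ is even. Since $v^0$ is continuous and $D$ is tangent to $\Gamma$, the field
$\nabla p^0=-Dv^0$ is continuous. So the inner limit is $t(Dv^0+\nabla p^0)=0$. Lemma
\ref{division} gives \eqref{residual} for $N=1$, with $\bar f_1=0$.

Given $v_N$, let $u_N$ be provided by Proposition \ref{step} with $v=v_N$, $j=N$ and
$f=f_N$. Since $\bar f_1=0$, we can take $u_1^\sharp$ tangent, and this makes every
$v_{N+1}$ admissible. In view of \eqref{increment}, it remains to see that
$\eps^{2N-1}u_N\cdot(\eps\nabla)u_N\in\eps^{N+1}\cA$. This is clear for $N\geq2$. For $N=1$,
the function $u_1\cdot(\eps\nabla)u_1$ has outer limit $0$ and inner limit
$(u_1^\sharp\cdot n)\,\partial_Xu_1^\sharp=0$, so it lies in $\eps\cA$.
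\end{proof}

We now read off the profiles. We have
$\curl v_N=J\omega^0+\sum_{j=1}^{N-1}\eps^{j-1}(\eps\curl u_j)$, where $J\omega^0$ and the
$\eps\curl u_j$ lie in $\cA$. Fix a representing function $U$ for each of them, expand it in
$\eps$ by Taylor's formula, and collect equal powers. Then replace $X$ by $\lambda(t,x)X$,
which by \eqref{lambda} turns $\psi/\eps$ into $\phi^0/\eps$. We obtain profiles $\Omega^j$,
independent of $N$, such that
\begin{equation}\label{vortN}
\curl v_N-\sum_{j=0}^k\eps^j\,\Omega^j(t,x,\phi^0/\eps)\in\eps^{k+1}\cA
\qquad\text{for }N\geq k+2 .
\end{equation}
The regular part of $\Omega^0$ is $\overline{J\omega^0}=\omega^0$.

The same procedure applies to $v_N$. Write $v^0=f_0+g\one_{\psi>0}$ as in \eqref{pw}, with
$v_*$ included in $f_0$. By continuity $g=\psi\tilde g$ with $\tilde g$ smooth. By
\eqref{theta}, the term of order zero is
\[
f_0+g\Theta=v^0+\eps\,\tilde g\,X(\Theta-\one_{X>0})\qquad\text{at }X=\psi/\eps .
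\]
Moving the last term to order one, we get functions $V^j$ such that
\begin{equation}\label{velN}
v_N-v^0-\sum_{j=1}^k\eps^j\,V^j(t,x,\phi^0/\eps)\in\eps^{k+1}\cA
\qquad\text{for }N>k\geq1 .
\end{equation}
They are profiles, except that $\partial_XV^1$ may jump at $X=0$.

\subsection{The first profile}

This subsection proves Proposition \ref{first}. It is not needed for Theorem \ref{main}.

\textbf{Step 1: the jumps.} Let $w:=(v_2-v^0)/\eps$. On each side of $\Gamma$, this is a
smooth function of $\eps\geq0$, $X=\psi/\eps$ and coordinates on $\Gamma$, for $X$ bounded.
By \eqref{near} its inner limit, which is $V^1|_\Gamma$, equals
\[
V=u_1^\sharp+b\int\rho(y)\big(\min(X-n\cdot y,0)-\min(X,0)\big)\,dy .
\]
As $\rho$ is even, the integral has compact support in $X$. So $V$ is tangent and rapidly
decreasing, and $V+b\min(X,0)$ is smooth. In particular $[V]=0$ and $[\partial_XV]=b$. By
\eqref{jump}, $\omega^0_--\omega^0_+=n\wedge b$, so $b=a^{-1}n\wedge(\omega^0_+-\omega^0_-)$.
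Finally, on $\Gamma$ we have $\Omega^0=(\curl v_2)^\sharp=\omega^0_\pm+n\wedge\partial_XV$.

\textbf{Step 2: the equation.} Off $\Gamma$, the Euler equations give
\[
\cR(v_2)=-t\nabla p^0-\eps^2\Delta v^0+\eps K,\qquad
K:=\cT_{v_2}w+\tfrac12w+t\,w\cdot\nabla v^0-\eps^2\Delta w .
\]
By \eqref{residual}, $\eps\curl K=O(\eps)$ on each side. Hence
$n\wedge\partial_XK^\sharp=0$ for $X\neq0$. The computation leading to \eqref{innerlimit}
shows that $K^\sharp$ decreases rapidly and that $K^\sharp-L_1V$ is normal. So $K^\sharp$
and $L_1V$ are normal. But $L_1V$ is also tangent, by \eqref{tangency}. Thus $L_1V=0$.

\textbf{Step 3: the formula.} The function $Q:=\partial_X^2\big(V+b\min(X,0)\big)$ is a
layer field with $\int Q\,dX=-b$. Differentiating $L_1V=0$ twice gives $L_{-1}Q=0$ for
$X\neq0$, hence everywhere. By \eqref{char} with $j=-1$,
\[
\widehat Q(t,\xi)=e^{-\sigma\xi^2}S(t,0)\,\widehat Q(0,0)
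=e^{-\sigma\xi^2}\,\widehat Q(t,0)=-b\,e^{-\sigma\xi^2}.
\]
Therefore $\partial_XV=b\big(\one_{X>0}-G(X/\sqrt\sigma)\big)$, which gives \eqref{erf}.
\qed

\begin{rem}\label{free}
Problem \eqref{profilepb} has only one solution which is bounded in $t$ and rapidly
decreasing in $X$. Indeed the difference of two solutions solves $L_1W=0$ on the whole
line, and vanishes by \eqref{char}. So $\Omega^0$ agrees on $\Gamma$ with the first profile
of \cite{Sueur}.

Off $\Gamma$ one is free to replace $\Omega^0$ by $\Omega^0+\delta$, where $\delta$ is any
function which is smooth on $\overline{\cO_\pm}\times\R_\pm$, compactly supported in $x$,
rapidly decreasing in $X$ and zero on $\Gamma$. It suffices to replace $\Omega^1$ by
$\Omega^1-X\delta/\phi^0$. The sums in \eqref{expansion} are then unchanged for $k\geq1$.
For $k=0$ the remainder estimates hold on each side of $\Gamma$, and they hold globally if
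the modified first term is smooth.
\end{rem}

\section{Stability}

From now on $\eps=\sqrt{\nu t}$ and $\nu T\leq1$. The constants do not depend on $\nu$ or
$t$. We prove Theorem \ref{main} together with its counterpart for the velocity.

\begin{theo}\label{velocity}
There is $\nu_0>0$ such that, for $0<\nu<\nu_0$, one has $T^\nu>T$ and, for every
$k\geq1$,
\[
v^\nu=v^0+\sum_{j=1}^k\sqrt{\nu t}^{\,j}\,V^j\Big(t,x,\frac{\phi^0}{\sqrt{\nu t}}\Big)
+\sqrt{\nu t}^{\,k+1}v^\nu_R\qquad\text{with }(v^\nu_R)\in\cF .
\]
\end{theo}

\begin{proof}[Proof of Theorems \ref{main} and \ref{velocity}]
\textbf{Step 1: the energy estimate.} Let $w_N:=v^\nu-v_N$, for $0<t\leq T$ and $t<T^\nu$.
This field is divergence free and, by \eqref{residual},
\[
\partial_tw_N+v^\nu\cdot\nabla w_N+w_N\cdot\nabla v_N-\nu\Delta w_N+\nabla\pi
=-t^{-1}\eps^Nf_N
\]
with $\nabla\pi\in L^2$. Since $\nabla v_N$ and $f_N$ lie in $\cA$, \eqref{bounds} gives
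\[
\frac d{dt}\|w_N\|_{L^2}\leq C_N\|w_N\|_{L^2}+C_N\,t^{-1}(\nu t)^{N/2}.
\]
As $t\to0$ we have $w_N\to0$ in $L^2$, because $v_N-v^0=O(\eps)$ in $L^2$. Hence
$\|w_N\|_{L^2}\leq C_N\eps^N$.

\textbf{Step 2: interpolation.} Suppose that $\mathcal I(t)\leq R$. By Step 1, Lemma
\ref{smoothing} and \eqref{bounds}, $\|w_N\|_{H^{2m}}\leq C\eps^{-2m}$. Therefore
\begin{equation}\label{interp}
\|w_N(t)\|_{H^m}\leq\|w_N(t)\|_{L^2}^{1/2}\,\|w_N(t)\|_{H^{2m}}^{1/2}
\leq C_{N,m,R}\;\eps^{N/2-m}.
\end{equation}

\textbf{Step 3: the lifespan.} Take $N=8$, $m=3$, $R_0:=\sup\|\nabla v_8\|_{L^\infty}$ and
$R:=(R_0+2)T$. As long as $\mathcal I(t)\leq R$, \eqref{interp} and the embedding
$H^3\subset W^{1,\infty}$ give $\|\nabla w_8\|_{L^\infty}\leq C\sqrt{\nu T}$. Choose $\nu_0$
so that this is at most $1$ for $\nu<\nu_0$. Then $\mathcal I(t)\leq(R_0+1)T<R$. Since
$\mathcal I$ is continuous and $\mathcal I(0)=0$, the bound $\mathcal I\leq R$ holds
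throughout. So $v^\nu-v_0=w_8+(v_8-v_0)$ stays bounded in $H^1\cap W^{1,\infty}$, and
$T^\nu>T$ by Section \ref{local}.

\textbf{Step 4: the remainders.} For $\nu<\nu_0$, \eqref{interp} now holds on $(0,T]$ for
all $N$ and $m$. Given $k$ and $m$, take $N:=2(k+m+4)$. Then
\[
\|w_N\|_{C^{m+1}}\leq C\|w_N\|_{H^{m+3}}\leq C\eps^{k+1}.
\]
The remainders $\omega_R^\nu$ and $v_R^\nu$ do not depend on $N$. By \eqref{vortN} and
\eqref{velN}, they differ from $\eps^{-k-1}\curl w_N$ and $\eps^{-k-1}w_N$ by elements of
$\cA$. So they are smooth and, by \eqref{bounds}, their $C^m$ norms are $O(\eps^{-m})$ for
every integer $m$. Interpolating between $C^s$ and $C^{s+1}$ shows that they belong to
$\cF$.
\end{proof}

\end{document}
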